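\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}\,}
\def\P{{\mathbb P}}
\def\one{{\mathbf 1}}
\def\D{{\mathcal D}}
\def\qed{\hfill\rule{0.5em}{0.5em}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent\textbf{Proof.}}{\qed}

\begin{document}

\title{Stable and local limit theorems for linear random fields\\ over general sampling regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

We consider sums of a linear random field over finite subsets of $\Z^d$, with i.i.d.\ innovations attracted to a stable law of index $0<\alpha\le2$ and with normalizer $B_n\to\infty$. We prove the local limit theorem for non-lattice innovations, without the Cram\'er condition, in two settings: arbitrary coefficients and boundedly many rectangles, or arbitrary regions and coefficients with a summable iterated difference. We prove convergence in distribution over arbitrary regions when the coefficients are nonnegative or their Fourier transform is almost everywhere continuous. We also show that $B_n\to\infty$ alone is not enough. For $\alpha=2$ and for $\alpha$ close to $2$, a rescaled sum can converge to a single observation of the field. For finite variance we find the exact number of rectangles that can be allowed: $O(B_n^2)$ for the central limit theorem and $O(1)$ for the non-lattice local limit theorem.

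\medskip
\noindent\textbf{Keywords:} Linear random fields, long memory, stable laws, local limit theorem, idempotent trigonometric polynomials

\section{Introduction}

Let $\{\xi_i\}_{i\in\Z^d}$ be i.i.d.\ random variables and let $a=\{a_i\}_{i\in\Z^d}$ be real numbers. We study the linear random field
\begin{equation}\label{field}
X_j=\sum_{i\in\Z^d}a_i\xi_{j-i}
\end{equation}
and its sums over nonempty finite sets $\Gamma_n\subset\Z^d$,
\begin{equation}\label{sum}
S_n=\sum_{j\in\Gamma_n}X_j=\sum_{i\in\Z^d}b_{ni}\xi_i,\qquad b_{ni}=\sum_{j\in\Gamma_n}a_{j-i}.
\end{equation}
We write $B_n$ for the natural normalizer, which is the standard deviation of $S_n$ when this is finite. We write $J_n$ for the least number of disjoint discrete rectangles whose union is $\Gamma_n$.

For finite variance, $d=1$ and $\Gamma_n=\{1,\dots,n\}$, a theorem of Ibragimov says that $B_n\to\infty$ already implies asymptotic normality (Ibragimov and Linnik, 1971, Theorem 18.6.5). Mallik and Woodroofe (2011) extended it to fields, over any regions if $a$ is summable and under $J_n=o(B_n^2)$ otherwise. Lahiri and Robinson (2016) treated dilated regions. The local limit theorem was taken up by Fortune, Peligrad and Sang (2021). For long memory they needed the Cram\'er condition and a lower bound on $\sup_i|b_{ni}|$; see also the survey by Szewczak and Weber (2023).

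The most general results known to us are those of Peligrad, Sang, Xiao and Yang (2022), cited below as PSXY. They cover the domain of attraction of any stable law. For non-summable coefficients their stable limit theorem assumes $J_n=o(B_n^q)$, where $q$ is conjugate to some $p>\alpha$, or $q=2$. Their local limit theorem assumes the Cram\'er condition as well. Xu (2023) later obtained finite-dimensional limits for the particular coefficients $\ell(i)/i$ with $\ell$ slowly varying.

This paper asks whether the Cram\'er condition and the restriction on the regions are needed. We remove the first for every field when $J_n$ is bounded, which gives a local form of Ibragimov's theorem. We remove both for a class of coefficients that contains all the examples in PSXY. For convergence in distribution we allow arbitrary regions in a still larger class, and we reach the endpoint $J_n=O(B_n^q)$ for every field.

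One would like to conclude that $B_n\to\infty$ always suffices. We show that this is false for $\alpha=2$, even with bounded innovations, and for all $\alpha$ in an interval $(p_0,2]$. For finite variance, neither of our conditions on $J_n$ can be relaxed by any unbounded factor. We do not know whether $B_n\to\infty$ suffices when $1\le\alpha\le p_0$, nor whether our conditions on $J_n$ are optimal when $\alpha<2$.

The local limit theorem uses the level set method of Hal\'asz (1977). The counterexamples rest on trigonometric polynomials with coefficients $0$ and $1$ that are close to a large constant outside a small set. Polynomials with small real coefficients that approximate a constant in measure are familiar from Menshov's theory; see Kozma and Olevskii (2001). Borodin and Konyagin (2018) constructed polynomials with positive integer coefficients that tend to zero almost everywhere, and Borodin (2018) found a vector whose sums of shifts are dense in $\ell^2(\Z)$. Those sums may repeat a shift. A sum over a set may not, and this is the main difficulty here.

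Section 2 fixes the notation and quotes two known criteria. Sections 3 and 4 state the results on convergence in distribution and the local limit theorems. Examples are given in Section 5 and proofs in Section 6.

\section{Notations and preliminaries}

We put $\iota=\sqrt{-1}$, $e(x)=e^{2\pi\iota x}$ and $\T=\R/\Z$. Tori carry their uniform probability measure. A sequence $x$ on $\Z^d$ has norms $\|x\|_p$ and Fourier transform $\hat x(\theta)=\sum_ix_ie(i\cdot\theta)$, and $\delta$ is the unit mass at the origin. For $v\in\Z^d\setminus\{0\}$ let $(\nabla_vx)_i=x_i-x_{i-v}$. The composition of the $d$ coordinate differences is denoted by $\Delta$. The exponents $p$ and $q$ are always conjugate. The positive constants $c$ and $C$ may change from line to line.

\medskip
\noindent\textbf{Condition $\boldsymbol A$:} $\xi_0$ is nondegenerate and lies in the domain of attraction of a stable law of index $0<\alpha\le2$. It is centered if $\alpha>1$ and symmetric if $\alpha=1$. Finite variance is allowed.
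\medskip

We use the normalization of PSXY. If the variance is finite, let $L\equiv\E\xi_0^2$. Otherwise let $U(x)=\E\xi_0^2I(|\xi_0|\le x)$ and $x_0=\inf\{x\ge1:U(x)>1\}$. For $x\ge x_0$ let $L(x)=\frac{2-\alpha}{\alpha}x^{\alpha-2}U(x)$ if $\alpha<2$ and $L(x)=U(x)$ if $\alpha=2$. For $x<x_0$ let $L(x)=L(x_0)$. The function $L$ is slowly varying. Put $G(u)=|u|^\alpha L(1/|u|)$ and $G(0)=0$. We always assume $\sum_iG(a_i)<\infty$, which is the condition for (\ref{field}) to converge. With $b_n=\{b_{ni}\}_i$, define
\[
B_n=\inf\Big\{x\ge1:\sum_iG(b_{ni}/x)\le1\Big\},\qquad \rho_n=\|b_n\|_\infty/B_n .
\]
By Lemma 6.1 of PSXY and its proof,
\begin{equation}\label{norm}
\sum_iG(b_{ni}/B_n)\le1,\quad\text{with equality if }B_n>1.
\end{equation}
If $p>\alpha$ or $p=2$, then $G(u)\ge c|u|^p$ on bounded sets. Also $G(u)\to\infty$ as $|u|\to\infty$. Hence, for such $p$,
\begin{equation}\label{lp}
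a\in\ell^p,\qquad \|b_n\|_\infty\le\|b_n\|_p\le CB_n .
\end{equation}
Potter's bounds (Bingham, Goldie and Teugels, 1987, Theorem 1.5.6) give
\begin{equation}\label{potter}
G(\lambda u)\ge c\lambda^{\alpha/2}G(u),\qquad \lambda\ge1,\ u\in\R.
\end{equation}

Let $\varphi_Y$ be the characteristic function of $Y$, and let $\psi=1-|\varphi_{\xi_0}|^2$. The innovations are \emph{non-lattice} if $\psi(u)>0$ for all $u\neq0$. They satisfy the \emph{Cram\'er condition} if $\liminf_{|u|\to\infty}\psi(u)>0$, which is stronger. Near zero $\psi$ is comparable to $G$ (Ibragimov and Linnik, 1971, Theorem 2.6.5). So for non-lattice innovations and every $M$,
\begin{equation}\label{psiG}
c_MG(u)\le\psi(u)\le C_MG(u),\qquad |u|\le M.
\end{equation}

The limit law depends on the signs of the weights, so we need one more condition.

\medskip
\noindent\textbf{Condition $\boldsymbol S$:} Either $\alpha=2$, or $\xi_0$ is symmetric, or $\sum_{i:\,b_{ni}>0}G(b_{ni}/B_n)$ has a limit $c_+$.
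\medskip

Let $S'$ and $S''$ be independent copies of the stable limit of the i.i.d.\ sums (the case $a=\delta$). Put $\mathcal L=c_+^{1/\alpha}S'-(1-c_+)^{1/\alpha}S''$, and $\mathcal L=S'$ in the first two cases of Condition $\boldsymbol S$. Let $f_{\mathcal L}$ be its density. We use two known results, both under Conditions $\boldsymbol A$ and $\boldsymbol S$ and $B_n\to\infty$.

\begin{itemize}
\item[(I)] (Shukri, 1976; PSXY, Theorem 3.1; Lindeberg's theorem for finite variance.) If $\rho_n\to0$, then $S_n/B_n\Rightarrow\mathcal L$.
\item[(II)] (PSXY, Theorem 4.1.) Suppose that $S_n/B_n\Rightarrow\mathcal L$ and that, for each $D>0$,
\begin{equation}\label{crit}
\lim_{T\to\infty}\limsup_{n\to\infty}B_n\int_{T/B_n<|t|\le D}|\varphi_{S_n}(t)|\,dt=0.
\end{equation}
Then for every continuous function $f$ with compact support,
\begin{equation}\label{llt}
\lim_{n\to\infty}\sup_{u\in\R}\Big|B_n\E f(S_n+u)-f_{\mathcal L}(-u/B_n)\int f(x)\,dx\Big|=0.
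\end{equation}
\end{itemize}

\section{Convergence in distribution for random fields}

We begin with sufficient conditions. In cases 2 and 3 below the regions are arbitrary.

\begin{theorem}\label{global}
Assume Conditions $\boldsymbol A$ and $\boldsymbol S$, and $B_n\to\infty$. Then $\rho_n\to0$ and $S_n/B_n\Rightarrow\mathcal L$ in each of the following cases.
\begin{enumerate}
\item $a\in\ell^p$ for some $1<p\le2$, and $J_n=O(B_n^q)$.
\item $a_i\ge0$ for all $i$.
\item For $p=2$, or for some $p$ with $\max(1,\alpha)<p<2$, almost every point of $\{\hat a\ne0\}$ has a neighborhood on which $|\hat a|^{-p}$ is integrable.
\end{enumerate}
\end{theorem}

Case 3 holds whenever $|\hat a|$ is continuous at almost every point. In particular it holds for summable $a$, so cases 1 and 3 contain Theorem 3.3 of PSXY. For $p=2$, the hypothesis in case 3 is the one used by Hamza (1975) for the closability of Dirichlet forms.

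The next result shows that some hypothesis is necessary. In what follows, $\omega$ denotes an arbitrary positive continuous function on $[0,\infty)$ that increases to infinity.

\begin{theorem}\label{counter}
There is an absolute constant $p_0\in(1,2)$ with the following property. Let $p_0<p\le2$ and $d\ge1$. For every $a$ in a dense $G_\delta$ subset of $\ell^p(\Z^d)$ there are finite sets $\Gamma_n$ and numbers $Q_n\to\infty$ such that
\[
S_n/Q_n\to X_0\quad\text{in }L^p
\]
for all centered innovations with $\E|\xi_0|^p<\infty$. If $p=2$ and $\omega$ is given, we can also require $|\Gamma_n|\le\omega(Q_n)Q_n^2$.
\end{theorem}

\begin{corollary}\label{cor}
Let $p_0<\alpha\le2$, and let $\xi_0$ satisfy Condition $\boldsymbol A$ without being $\alpha$-stable itself. There are a field (\ref{field}) and sets $\Gamma_n$ such that $B_n\to\infty$ and no subsequence of $S_n/B_n$ has a nondegenerate $\alpha$-stable limit. If $\E\xi_0^2<\infty$ and $\omega$ is given, we can also require $J_n\le|\Gamma_n|\le\omega(B_n)B_n^2$.
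\end{corollary}

Condition $\boldsymbol S$ always holds along a subsequence, so it is not the cause of this failure. For finite variance, $J_n=O(B_n^2)$ is therefore the optimal growth condition in Theorem \ref{global}. The constant $p_0$ given by our proof is close to $2$, and we have not tried to optimize it.

\section{Local limit theorems}

Our main local result is the following. Its first two cases ask nothing more of the innovations than the classical i.i.d.\ theorem does.

\begin{theorem}\label{local}
Assume Conditions $\boldsymbol A$ and $\boldsymbol S$, and $B_n\to\infty$. Let the innovations be non-lattice. Then (\ref{llt}) holds in each of the following cases.
\begin{enumerate}
\item $J_n$ is bounded, and the coefficients are arbitrary.
\item $\nabla_{v_1}\cdots\nabla_{v_r}a\in\ell^1$ for some $v_1,\dots,v_r\in\Z^d\setminus\{0\}$, and the regions are arbitrary.
\item The Cram\'er condition holds, $a\in\ell^p$ for some $1<p\le2$, and $J_n=O\big(B_n^q(\log B_n)^{-\kappa}\big)$ for some $\kappa>q(3^d+2/\alpha)$.
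\end{enumerate}
\end{theorem}

Case 2 contains Theorem 4.3 of PSXY, where $a$ itself is summable. Case 3 contains their Theorem 4.4 when $\alpha<2$.

\begin{remark}\rm
For $\alpha=2$, PSXY state (\ref{llt}) under the Cram\'er condition and $J_n=o(B_n^2)$. Their argument ends with a bound of the form $CB_n\exp(-c\rho_n^{-c})$. When $\|b_n\|_\infty$ is unbounded, this bound needs a logarithmic rate for $\rho_n$, which we could not derive from $J_n=o(B_n^2)$. We do not use that statement, and we do not recover it in the logarithmic range left by case 3.
\end{remark}

The bound on $J_n$ in case 1 cannot be replaced by any rate of growth, however slow.

\begin{theorem}\label{localcounter}
Let $d\ge1$ and $\omega$ be given. There are $a\in\ell^2(\Z^d)$, an irrational $\vartheta\in(0,1)$ and sets $\Gamma_n$ with the following property. For the non-lattice innovations that are uniform on $\{\pm1,\pm\vartheta\}$, we have $B_n\to\infty$, $J_n\le\omega(B_n)$ and $S_n/B_n\Rightarrow N(0,1)$, but
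\[
B_n\sup_{u\in\R}\P(u\le S_n\le u+1)\to\infty .
\]
In particular (\ref{llt}) fails.
\end{theorem}

\section{Examples}

In these examples the innovations are non-lattice and satisfy Condition $\boldsymbol A$.

\begin{example}{\rm(}Fractional ARIMA fields{\rm)}
\rm For $j\in\Z_+^d$ let $a_j=\prod_{l=1}^d\frac{\Gamma(j_l+\beta_l)}{\Gamma(\beta_l)j_l!}$, where $0<\beta_l<1-1/\alpha$, and let $a_j=0$ otherwise. Each factor has bounded variation, so $\Delta a\in\ell^1$. Since $a\ge0$, Condition $\boldsymbol S$ holds, and the proof of Theorem \ref{global} gives $|\Gamma_n|\le CB_n^2$. Thus (\ref{llt}) holds for every sequence of sets with $|\Gamma_n|\to\infty$.
\end{example}

\begin{example}{\rm(}Isotropic and anisotropic power laws{\rm)}
\rm Let $a_0\ge0$ and $a_i=(\sum_l|i_l|^{\beta_l})^{-\gamma}$ for $i\ne0$, where $\beta_l>0$ and $\alpha\gamma>\sum_l\beta_l^{-1}$. The mixed derivative $\partial_1\cdots\partial_d$ of this function has constant sign in each orthant. Away from the origin the same is then true of $\Delta a$, whose sums over rectangles telescope. Hence $\Delta a\in\ell^1$, and again (\ref{llt}) holds whenever $|\Gamma_n|\to\infty$.
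\end{example}

\begin{example}{\rm(}Alternating harmonic coefficients{\rm)}
\rm Let $d=1$, $\alpha>1$, and $a_i=(-1)^{i+1}/i$ for $i\ge1$, with $a_i=0$ otherwise. Fortune, Peligrad and Sang (2021) note that their theorem does not cover this process, even on intervals. Here $\nabla_2a\in\ell^1$. So (\ref{llt}) holds for all regions for which $B_n\to\infty$ and Condition $\boldsymbol S$ is satisfied.
\end{example}

\section{Proofs}

All our conditions on $a$ are invariant under $i\mapsto-i$. In this section $a$ denotes the reflected sequence, so that $b_n=a*\one_{\Gamma_n}$ and $X_0=\sum_ia_i\xi_i$.

\medskip
\noindent\textbf{Proof of Theorem \ref{global}.}
By (I) it is enough to show that $\rho_n\to0$. Suppose not. Translate the regions and pass to a subsequence. By (\ref{lp}), we may then assume that $b_n/B_n$ converges weakly in $\ell^2$ to some $g$ with $g_0\ne0$. Each $\nabla_v$ is injective on $\ell^2$. So we reach a contradiction as soon as
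\begin{equation}\label{smalldiff}
\|\nabla_{v_1}\cdots\nabla_{v_r}b_n\|_\infty=o(B_n)\quad\text{for some fixed }v_1,\dots,v_r\neq0 .
\end{equation}

\emph{Case 1.} The sequence $\Delta\one_{\Gamma_n}$ is bounded by $2^d$ and has at most $2^dJ_n$ nonzero terms. If $a=a'+a''$ with $a'$ finitely supported, H\"older's inequality gives
\begin{equation}\label{holder}
\|\Delta b_n\|_\infty\le2^d\|a'\|_1+2^d(2^dJ_n)^{1/q}\|a''\|_p .
\end{equation}
Since $\|a''\|_p$ can be made arbitrarily small, (\ref{smalldiff}) follows.

\emph{Case 2.} Nonnegativity gives $\|b_n\|_2^2\ge\|a\|_2^2|\Gamma_n|$. Hence $J_n\le|\Gamma_n|\le CB_n^2$, and case 1 applies with $p=2$.

\emph{Case 3.} By (\ref{lp}) the convergence is also weak in $\ell^p$. By the Hausdorff--Young inequality, $\hat b_n/B_n\to\hat g$ weakly in $L^q$. As $\hat b_n=\hat a\hat\one_{\Gamma_n}$, we have $\hat g=0$ almost everywhere on $\{\hat a=0\}$. Let $V$ be an open ball on which $|\hat a|^{-p}$ is integrable, and let $\chi$ be smooth with compact support in $V$. Then $\chi/\hat a\in L^p$, and so
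\[
\int\frac{\chi\hat g}{\hat a}=\lim_{n\to\infty}\frac1{B_n}\int\chi\hat\one_{\Gamma_n}=0 .
\]
The last equality holds because the Fourier coefficients of $\chi$ are absolutely summable. Thus $\hat g=0$ almost everywhere on $V$. Countably many such balls cover almost all of $\{\hat a\ne0\}$, so $g=0$, a contradiction.
\qed

For a real sequence $x$ put $\Psi(x)=\sum_i\psi(x_i)$. Since $2\psi(u)=\E|1-e^{\iota u(\xi-\xi')}|^2$ for independent copies $\xi,\xi'$ of $\xi_0$, we have $\psi(u\pm u')\le2\psi(u)+2\psi(u')$. Therefore
\begin{equation}\label{sub}
\Psi(x-y)\le2\Psi(x)+2\Psi(y),\qquad \Psi(\nabla_vx)\le4\Psi(x).
\end{equation}
The next lemma takes the place of the Cram\'er condition.

\begin{lemma}\label{slow}
For non-lattice innovations there is $C_0\ge4$ with the following property. Let $x$ tend to zero at infinity, and suppose that $\Psi(x)\le s$ and $\|\nabla_vx\|_\infty\le\kappa$, where $s\ge1$, $\kappa>0$ and $v\neq0$.
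\begin{enumerate}
\item[(a)] If $C_0^3s\kappa\le1$, then $\|x\|_\infty\le(C_0^3s\kappa)^{1/3}$.
\item[(b)] In all cases $\|x\|_\infty\le C(\kappa)s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $x_i=\|x\|_\infty>0$ for some $i$. The sequence $x_{i+lv}$, $l\ge0$, tends to zero by steps of size at most $\kappa$. It therefore visits $(y,y+\kappa]$ for every $0<y<\|x\|_\infty$.

(a) Let $h=C_0(s\kappa)^{1/3}$, so that $4\kappa\le h\le1$. If $\|x\|_\infty>h$, at least $h/(4\kappa)$ terms lie in $(h/2,h]$. Since $\psi(u)\ge cu^2$ on $[0,1]$, we get $s\ge ch^3/(16\kappa)=cC_0^3s/16$. This is impossible if $C_0$ is large.

(b) Let $l_0$ be the largest integer with $2l_0\kappa<\|x\|_\infty$. For $1\le l\le l_0$ choose a term $y_l\in(2l\kappa,(2l+1)\kappa]$. Then $y_{l+1}-y_l\in[\kappa,3\kappa]$, and so
\[
(l_0-1)\min_{[\kappa,3\kappa]}\psi\le\sum_{l<l_0}\psi(y_{l+1}-y_l)\le4s .
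\]
The minimum is positive, and $\|x\|_\infty\le2\kappa(l_0+1)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{local}.}
In cases 1 and 3, let $r=d$ and let $v_1,\dots,v_d$ be the coordinate vectors. Put
\[
K_n=1+\|\nabla_{v_1}\cdots\nabla_{v_r}b_n\|_\infty,\qquad N_n(t)=\Psi(tb_n).
\]
By (\ref{holder}), $K_n$ is bounded in case 1 and $K_n\le CB_n(\log B_n)^{-\kappa/q}$ in case 3. In case 2, $K_n\le1+\|\nabla_{v_1}\cdots\nabla_{v_r}a\|_1$. Thus (\ref{smalldiff}) holds in all cases, and $S_n/B_n\Rightarrow\mathcal L$. It remains to verify (\ref{crit}). Note that $|\varphi_{S_n}(t)|\le e^{-N_n(t)/2}$.

Let $s\ge1$. By (\ref{norm}), (\ref{potter}) and (\ref{psiG}),
\begin{equation}\label{central}
N_n(t)\le s\ \text{ and }\ \|tb_n\|_\infty\le M\quad\Longrightarrow\quad|t|B_n\le C_Ms^{2/\alpha}.
\end{equation}
We claim that, with $C_1=4^rC_0^3$,
\begin{equation}\label{gap}
N_n(t)\le s\ \text{ and }\ |t|K_n\le(C_1s)^{-3^r}\quad\Longrightarrow\quad|t|B_n\le Cs^{2/\alpha}.
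\end{equation}
Indeed, put $x^{(j)}=\nabla_{v_1}\cdots\nabla_{v_j}(tb_n)$ for $0\le j\le r$. By (\ref{sub}), $\Psi(x^{(j)})\le4^rs$. The bound
\[
\|x^{(j)}\|_\infty\le(C_1s)^{-(3^j-1)/2}
\]
holds for $j=r$ by assumption, and Lemma \ref{slow}(a) carries it from $j$ to $j-1$. For $j=0$ it reads $\|tb_n\|_\infty\le1$, so (\ref{central}) gives (\ref{gap}).

\emph{Cases 1 and 2.} Fix $D$, let $K=\sup_nK_n$, and consider the level set $E_{n,s}=\{|t|\le D:N_n(t)\le s\}$. If $t,t'\in E_{n,s}$, then $N_n(t-t')\le4s$. By (\ref{gap}), the part of $E_{n,s}$ in any interval of length $(4C_1s)^{-3^r}/K$ has diameter at most $Cs^{2/\alpha}/B_n$. Covering $[-D,D]$ by such intervals, we see that $E_{n,s}$ has measure at most $Cs^{3^r+2/\alpha}/B_n$. Summation over integers $s$ yields
\[
\sup_nB_n\int_{-D}^De^{-N_n(t)/4}\,dt\le C\sum_{s\ge1}s^{3^r+2/\alpha}e^{-s/4}<\infty .
\]

Now fix $s$. For $t\in E_{n,s}$ we have $\|x^{(r)}\|_\infty\le DK$. Applying Lemma \ref{slow}(b) $r$ times gives $\|tb_n\|_\infty\le M(s)$, with $M(s)$ independent of $n$ and $t$. By (\ref{central}), $|t|B_n\le T(s)$ for some $T(s)$ independent of $n$. Hence, for $T\ge T(s)$,
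\[
B_n\int_{T/B_n<|t|\le D}e^{-N_n(t)/2}\,dt\le e^{-s/4}B_n\int_{-D}^De^{-N_n(t)/4}\,dt\le Ce^{-s/4}.
\]
Letting $s\to\infty$ proves (\ref{crit}).

\emph{Case 3.} The Cram\'er condition, with (\ref{potter}) and (\ref{psiG}), gives $\psi(u')\le C_2\psi(u)$ whenever $|u'|\le|u|$. Let $s=C_2\max(1,N_n(t))$ and $t'=\min\{|t|,(C_1s)^{-3^d}/K_n\}$. Then $N_n(t')\le s$, and (\ref{gap}) applied to $t'$ gives
\[
\max(1,N_n(t))\ge c\min\big\{(|t|B_n)^{\alpha/2},\ (B_n/K_n)^{1/(3^d+2/\alpha)}\big\}.
\]
By the choice of $\kappa$, the second term divided by $\log B_n$ tends to infinity. This implies (\ref{crit}).
\qed

We turn to the counterexamples. For a finite set $\Lambda\subset\Z^m$ write $P_\Lambda=\hat\one_\Lambda$. For a trigonometric polynomial $\chi$, let $\|\chi\|_A$ be the sum of the moduli of its coefficients.

\begin{lemma}\label{poly}
There are an integer $M$ and constants $c,C>0$ with the following property. For every large $m$ there are a number $Q\ge e^{cm}$, a trigonometric polynomial $\chi$ on $\T^m$ with real coefficients, and sets $\Lambda(\lambda)\subset\{-M,\dots,M\}^m$ for $\lambda\in[-1,1]$, such that
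\[
\|\chi\|_A\le e^{Cm},\qquad\|1-\chi\|_{L^2}\le e^{-cm},\qquad\|\chi\cdot(P_{\Lambda(\lambda)}/Q-\lambda)\|_{L^2}\le e^{-cm}.
\]
\end{lemma}

\begin{proof}
We first approximate the constant by a polynomial with bounded real coefficients, and then round the coefficients at random. Throughout, $M$ is a large fixed power of $2$, and $m$ is large in terms of $M$. Put
\[
\sigma=\sqrt{2M},\qquad\tau=M^{-1/8},\qquad\eta=(\log M)^{-2},\qquad\mu=m\tau^2,\qquad k_\pm=(1\pm\eta)\mu .
\]
We use that $\tau/\eta^3\to0$ and $\eta\log(\sigma/\tau)\to0$ as $M\to\infty$. Define $Q$ by
\[
2Q=(\sigma/\tau)^{k_-}\exp\big\{\tfrac\mu2(1-\eta^2/4)\big\}.
\]

\emph{Step 1: a typical set.} The Rudin--Shapiro signs $u_1,\dots,u_M\in\{\pm1\}$ satisfy $|\sum_xu_xe(x\theta)|\le\sqrt{2M}$ for all $\theta$ (Rudin, 1959). Let
\[
Z(\theta)=\sum_{1\le|x|\le M}u_{|x|}e(x\theta),\qquad\D(\theta)=\sum_{1\le|x|\le M}e(x\theta).
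\]
Both are real and even. We have $\int Z=0$, $\int Z^2=\sigma^2$, $|Z|\le2\sigma$ and $\int|\D|\le C\log M$. Fix an even real trigonometric polynomial $\gamma\ge|\D|$ with $\int\gamma\le1+\int|\D|$. For $w\in\T^m$ write $Z_i=Z(w_i)$, $\D_i=\D(w_i)$ and $W_i=Z_i/\sigma$, and set
\[
T=\Big(\frac1m\sum_iW_i\Big)^2+\Big(\frac1m\sum_iW_i^2-1\Big)^2+\Big(\frac1m\sum_i\gamma(w_i)-\int\gamma\Big)^2,\qquad\Omega=\{T\le\tau^4\}.
\]
On the compact set $\Omega$,
\begin{equation}\label{typical}
\Big|\sum_iW_i\Big|\le\mu,\qquad\Big|\sum_iW_i^2-m\Big|\le\mu,\qquad\sum_i|\D_i|\le\sigma\mu .
\end{equation}
We have $|\log(1+z)-z+z^2/2|\le|z|^3$ for $|z|\le1/2$. Hence, on $\Omega$ and for complex $t$ with $|t|\le2\tau$,
\begin{equation}\label{prod}
\Big|\prod_i(1+tW_i)\Big|\le\exp\big\{-\tfrac m2\,{\rm Re}\,t^2+70\tau\mu\big\}.
\end{equation}

\emph{Step 2: real coefficients.} Let $\Pi_j$ be the $j$th elementary symmetric polynomial in $m$ variables. Let $\sum'$ denote summation over the integers $k_-<j<k_+$. We claim that there are $c_j\in[-1,1]$ with
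\begin{equation}\label{real}
\Big|{\sum}'c_j\Pi_j(Z_1,\dots,Z_m)-2Q\Big|\le2Q\varepsilon_m\quad\text{on }\Omega,\qquad\varepsilon_m=e^{-\mu\eta^3/200}.
\end{equation}
Let $\nu$ be a real signed measure on $\Omega$ of total variation at most $1$, and put
\[
F(t)=\int\prod_i(1+tW_i)\,d\nu=\sum_{j=0}^mf_jt^j .
\]
By the Hahn--Banach theorem, the least possible uniform error in (\ref{real}) equals the supremum over $\nu$ of $2Qf_0-\sum'\sigma^j|f_j|$. Since $|f_0|\le1$, it suffices to show that
\[
{\sum}'\sigma^j|f_j|\le2Q\quad\Longrightarrow\quad|f_0|\le\varepsilon_m .
\]
The argument is in the spirit of Ostrowski's theorem on power series with gaps.

Assume the inequality on the left. For $k_-<j<k_+$ it gives
\begin{equation}\label{coef}
|f_j|\tau^j\le\exp\big\{\tfrac\mu2(1-\eta^2/4)\big\}.
\end{equation}
The bound (\ref{prod}) also holds for $F$. Apply Cauchy's estimate on $|t|=\tau\sqrt{1+\eta}$ when $j\ge k_+$, and on $|t|=\tau\sqrt{1-\eta}$ when $j\le k_-$. This gives
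\[
|f_j|\tau^j\le\exp\big\{\tfrac\mu2(1\pm\eta)(1-\log(1\pm\eta))+70\tau\mu\big\}.
\]
Since $(1\pm\eta)(1-\log(1\pm\eta))=1-\eta^2/2+O(\eta^3)$, inequality (\ref{coef}) holds for every $j$. Combining it with (\ref{prod}), we obtain
\[
\log|F(\tau e^{\iota x})|\le\log(m+1)+70\tau\mu+\tfrac\mu2\min\{-\cos2x,\ 1-\eta^2/4\}.
\]
The function $-\cos2x$ has mean zero. It exceeds $1-\eta^2/4$ by at least $\eta^2/8$ on a proportion $\eta/(2\pi)$ of the circle. So the minimum has mean at most $-\eta^3/(16\pi)$. By the subharmonicity of $\log|F|$,
\[
\log|f_0|\le\log(m+1)+70\tau\mu-\frac{\mu\eta^3}{32\pi}\le\log\varepsilon_m .
\]
This proves (\ref{real}).

\emph{Step 3: rounding.} Let $I\subset\{1,\dots,m\}$ with $k_-<|I|<k_+$, and let $y\in\{\pm1\}^I$. Consider the cell of all $x\in\Z^m$ such that $x_i=0$ for $i\notin I$, while $1\le|x_i|\le M$ and $u_{|x_i|}=y_i$ for $i\in I$. These cells are disjoint. The indicator of this cell has Fourier transform $\prod_{i\in I}(\D_i+y_iZ_i)/2$.

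Form a random set $\Lambda$ by including each whole cell, independently, with probability $(1+\lambda c_{|I|}\prod_{i\in I}y_i)/2$. Summing over $y$, we find that at each point $w$,
\[
\E P_\Lambda=\frac\lambda2{\sum}'c_j\Pi_j\big((Z_i)_i\big)+\frac12{\sum}'\Pi_j\big((\D_i)_i\big),\qquad
{\rm Var}\,P_\Lambda\le{\sum}'2^{-j}\Pi_j\big((Z_i^2+\D_i^2)_i\big).
\]
The factor $2^{-j}$ is what will make the variance negligible. Let $w\in\Omega$. By (\ref{typical}),
\[
{\sum}'\Pi_j\big((|\D_i|)_i\big)\le(\sigma/\tau)^{k_+}\prod_i\Big(1+\frac\tau\sigma|\D_i|\Big)\le(\sigma/\tau)^{k_+}e^{\tau\mu}\le2Qe^{-\mu/4}.
\]
Similarly, using $1+x^2+y^2\le e^{x^2+|y|}$,
\[
{\rm Var}\,P_\Lambda\le2^{-k_-}(\sigma/\tau)^{2k_+}\prod_i\Big(1+\frac{\tau^2}{\sigma^2}(Z_i^2+\D_i^2)\Big)\le2^{-k_-}(\sigma/\tau)^{2k_+}e^{(1+2\tau)\mu}.
\]
The right side, divided by $(2Q)^2$, equals
\[
\exp\big\{\mu\big[-(1-\eta)\log2+4\eta\log(\sigma/\tau)+2\tau+\eta^2/4\big]\big\}\le e^{-\mu/2}.
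\]
With (\ref{real}), these bounds give $\E\int_\Omega|P_\Lambda/Q-\lambda|^2\le e^{-cm}$, uniformly in $\lambda$. Let $\Lambda(\lambda)$ be a realization for which the integral is at most $e^{-cm}$.

\emph{Step 4: the cutoff.} There is $A\geq1$, independent of $m$, with $\|T\|_A\le A$. In particular $0\le T/A\le1$. For a fixed integer $l$ put $N=lm$ and
\[
\chi=\sum_{0\le j\le3\tau^4N/(4A)}\binom Nj(T/A)^j(1-T/A)^{N-j}.
\]
Then $0\le\chi\le1$ and $\|\chi\|_A\le3^N$. By Hoeffding's inequality, $\exp\{-N\tau^8/(8A^2)\}$ bounds $\chi$ outside $\Omega$, and it bounds $1-\chi$ on $\{T\le\tau^4/2\}$. The same inequality shows that $\{T>\tau^4/2\}$ has measure at most $e^{-cm}$. Finally $|P_{\Lambda(\lambda)}|\le(2M+1)^m$ everywhere. Taking $l$ large, and then decreasing $c$, completes the proof.
\end{proof}

To pass from $\Z^m$ to $\Z$ we use the homomorphisms $\pi_R(x)=\sum_{i=1}^mx_iR^i$. For large integers $R$, the map $\pi_R$ is injective on any prescribed finite set. In $\ell^2$ we can also control the size of the set, and we can replace its points by long intervals.

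\begin{lemma}\label{intervals}
For every $\varepsilon>0$ there are $C(\varepsilon)$ and arbitrarily large numbers $Q$ with the following property. For each integer $h\ge1$ there are a real $\phi\in\ell^2(\Z)$ and a union $\Gamma\subset\Z$ of at most $C(\varepsilon)Q^2$ disjoint intervals, of $h$ points each, such that
\[
\|\phi-\delta\|_2<\varepsilon,\qquad\|Q^{-1}\phi*\one_\Gamma-\one_{[0,h)}\|_2<\varepsilon .
\]
\end{lemma}

\begin{proof}
Fix a small $\beta\in(0,1/4)$.

\emph{Step 1.} We find arbitrarily large $Q$, and finite sets $\Lambda$ in a lattice of some dimension, such that
\begin{equation}\label{efficient}
|\Lambda|\le C(\beta)Q^2,\qquad\P(|P_\Lambda/Q-1|>\beta)\le\beta^4 .
\end{equation}
Here $\P$ is the uniform measure on the torus. For integers $s$ and $N$ let
\[
F(\theta)=-\sum_{0<|l|<s}(1-|l|/s)\,e(lN\theta^2),\qquad|\theta|\le1/2 .
\]
Then $1-F$ is the Fej\'er kernel evaluated at $N\theta^2$, and $N\theta^2$ becomes uniform modulo $1$ as $N\to\infty$. So $F-1$ is as small in measure as we wish, if $s$ is large and then $N$ is large.

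The function $F$ is real and even. By van der Corput's lemma, its Fourier coefficients have the form $C_sN^{-1/2}f_x$ with $f_x\in[-1,1]$. It is also Lipschitz on $\T$ with constant $C_sN$, if $C_s$ is large enough. Hence its Fourier sum $F_A$ over $|x|\le AN$ satisfies $\|F-F_A\|_{L^2}\le C_s/A$.

Take $Q_m$, $\chi$ and $\Lambda(\lambda)$ from Lemma \ref{poly}, and put
\[
\Lambda=\{(x,y)\in\Z\times\Z^m:|x|\le AN,\ y\in\Lambda(f_x)\},\qquad Q=Q_m\sqrt N/C_s .
\]
Parseval's identity in $\theta$ gives
\[
\big\|\chi(w)\big(P_\Lambda(\theta,w)/Q-F_A(\theta)\big)\big\|_{L^2}^2\le C_s^2(2A+1)e^{-2cm}.
\]
Choose $s$, $A$ and $m$ large, in this order, depending only on $\beta$. Then the second part of (\ref{efficient}) holds for all large $N$. So does the first, because $|\Lambda|\le(2AN+1)(2M+1)^m$.

\emph{Step 2.} We make small values of the polynomial rare. Let $k=\lceil\beta^2Q^2\rceil$. Introduce $k$ new coordinates, and adjoin their unit vectors to $\Lambda$. The resulting set $\Lambda'\subset\Z^{m'}$ has at most $(C(\beta)+1)Q^2$ points. Moreover
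\[
Y:=P_{\Lambda'}/Q=P_\Lambda/Q+V/Q,
\]
where $V$ is independent of $P_\Lambda$ and is a sum of $k$ independent uniform points of the unit circle. Since $\E|V|^4\le2k^2$, we have $\P(|Y|<1/2)\le C\beta^4$. Also $Y\to1$ in probability as $\beta\to0$, uniformly in large $Q$.

The characteristic function of $V$ at $\zeta\in\R^2$ is the $k$th power of a Bessel function. The modulus of that function is at most $e^{-c|\zeta|^2}$ for $|\zeta|\le1$, and at most $\min(1-c,C|\zeta|^{-1/2})$ for $|\zeta|\ge1$. By Fourier inversion, the density of $V$ is at most $C/k$ for $k\ge5$. Thus $Y$ has a planar density bounded by $C\beta^{-2}$, and so $\E|Y|^{-3/2}\le C\beta^{-3/2}$. H\"older's inequality now gives
\begin{equation}\label{inverse}
\E|Y|^{-1}I(|Y|<1/2)\le C\beta^{1/3}.
\end{equation}

\emph{Step 3.} Let $H=\hat\one_{[0,h)}$, so that $|H(\theta)|\le1/(2|\theta|)$ for $|\theta|\le1/2$. Then
\begin{align*}
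\mathcal E:=\E\int_\T\frac{|H(\theta)|^2|Y-1|^2}{1+|H(\theta)Y|^2}\,d\theta
&\le\E\int_{-1/2}^{1/2}\frac{|Y-1|^2}{4\theta^2+|Y|^2}\,d\theta\\
&\le\E|1-1/Y|^2I(|Y|\ge1/2)+C\,\E|Y|^{-1}I(|Y|<1/2).
\end{align*}
As $\beta\to0$, the first term tends to zero by bounded convergence, and the second by (\ref{inverse}). We fix $\beta$ so that $\mathcal E<\varepsilon^2$ for all $h$ and all large $Q$ from Step 1.

Given $h$, take $R$ large and let $\Gamma=\pi_R(\Lambda')+\{0,\dots,h-1\}$. This is a union of $|\Lambda'|$ disjoint intervals. We have $\hat\one_\Gamma/Q=yH$, where $y(\theta)=Y(R\theta,\dots,R^{m'}\theta)$. Define $\phi$ by
\[
\hat\phi=\frac{1+\bar y|H|^2}{1+|yH|^2}.
\]
It is real, because $\hat\phi(-\theta)=\overline{\hat\phi(\theta)}$. A direct computation gives
\[
|\hat\phi-1|^2+|\hat\phi yH-H|^2=\frac{|H|^2|y-1|^2}{1+|yH|^2}.
\]
By Weyl's criterion, $(\theta,R\theta,\dots,R^{m'}\theta)$ becomes uniform on $\T^{m'+1}$ as $R\to\infty$. So the integral of the right side tends to $\mathcal E<\varepsilon^2$, and Parseval's identity finishes the proof.
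\end{proof}

In the remaining proofs we identify $\Z$ with the first coordinate axis of $\Z^d$.

\medskip
\noindent\textbf{Proof of Theorem \ref{counter}.}
Take $\lambda=1$ in Lemma \ref{poly}. The coefficient sequences of $\chi-1$ and of $\chi P_{\Lambda(1)}/Q-1$ have $\ell^2$ norm at most $2e^{-cm}$ and $\ell^1$ norm at most $e^{Cm}$. Recall that
\[
\|x\|_p\le\|x\|_1^{2/p-1}\|x\|_2^{2-2/p}.
\]
Hence there is $p_0\in(1,2)$ such that both $\ell^p$ norms tend to zero for $p_0<p\le2$. Map the coefficients of $\chi$ and the set $\Lambda(1)$ to $\Z$ by $\pi_R$, with $R$ large. This preserves convolutions and the norms involved. So for every $\varepsilon>0$ there are $\phi$, a finite set $\Gamma$ and an arbitrarily large $Q$ with
\[
\|\phi-\delta\|_p<\varepsilon,\qquad\|Q^{-1}\phi*\one_\Gamma-\delta\|_p<\varepsilon .
\]
For $p=2$, Lemma \ref{intervals} with $h=1$ gives the same conclusion with $|\Gamma|\le C(\varepsilon)Q^2\le\omega(Q)Q^2$.

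Let $O_n$ be the set of $a\in\ell^p(\Z^d)$ for which there are a finite set $\Gamma$ and a number $Q>n$ with
\[
\|Q^{-1}a*\one_\Gamma-a\|_p<1/n .
\]
When $p=2$ we also require $|\Gamma|\le\omega(Q)Q^2$. The set $O_n$ is open. It is also dense. Indeed, if $a^0$ is finitely supported and $a=a^0*\phi$, then both $a$ and $Q^{-1}a*\one_\Gamma$ are within $\varepsilon\|a^0\|_1$ of $a^0$. By Baire's theorem, $\bigcap_nO_n$ is a dense $G_\delta$ set.

For $a$ in this set we obtain $\Gamma_n$ and $Q_n$ with $\|b_n/Q_n-a\|_p\to0$. The inequality of von Bahr and Esseen (1965) then gives
\[
\E|S_n/Q_n-X_0|^p\le2\|b_n/Q_n-a\|_p^p\,\E|\xi_0|^p\to0 .
\]
\qed

\noindent\textbf{Proof of Corollary \ref{cor}.}
Take $p=2$ if the variance is finite, and $p\in(p_0,\alpha)$ otherwise. Then $\E|\xi_0|^p<\infty$, and every $a\in\ell^p$ defines a field. As $a\to\delta$ in $\ell^p$, we have $X_0\to\xi_0$ in $L^p$. The $\alpha$-stable laws together with the point masses form a weakly closed set. So we can choose $a$ in Theorem \ref{counter} for which $X_0$ is neither degenerate nor $\alpha$-stable.

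By (\ref{lp}), $B_n\ge c\|b_n\|_\infty\to\infty$. The convergence of types theorem rules out a nondegenerate $\alpha$-stable limit along any subsequence. For finite variance, $B_n/Q_n$ has a positive finite limit. The last assertion follows by applying Theorem \ref{counter} with $\omega(\sqrt x)^{1/2}$ in place of $\omega(x)$ and discarding finitely many $n$.
\qed

\noindent\textbf{Proof of Theorem \ref{localcounter}.}
We may assume that $\omega(x)\le1+x$. For a finite set $\Gamma$, let $S$, $B$ and $J$ be the sum, its standard deviation and the number of rectangles. Let $O_n$ be the set of pairs $(a,\vartheta)\in\ell^2(\Z^d)\times[0,1]$ for which there are $\Gamma$ and $t\in(0,1/n)$ with
\[
J<\omega(B),\qquad tB>n,\qquad\E\cos(tS)>1-1/n .
\]
The innovations can be realized on one probability space so that, for fixed $\Gamma$, the sum $S$ is $L^2$-continuous in $(a,\vartheta)$. Hence $O_n$ is open.

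To see that $O_n$ is dense, let $\vartheta$ be rational. Let $a^0$ be finitely supported and rational valued, with $\sum_ia_i^0\ne0$. Choose an integer $k\ge1$ such that all $ka_i^0$ and $k\vartheta a_i^0$ are integers. For small $\varepsilon$ take $Q>2\pi kn$ from Lemma \ref{intervals}. For large $h$ take the corresponding $\Gamma$ and $\phi$. Put $a=a^0*\phi$ and $t=2\pi k/Q$. Then $\|a-a^0\|_2\le\varepsilon\|a^0\|_1$, and
\[
Q^{-1}a*\one_\Gamma=a^0*\one_{[0,h)}+z,\qquad\|z\|_2\le\varepsilon\|a^0\|_1 .
\]
Therefore $tS$ differs from a multiple of $2\pi$ by $2\pi k\sum_iz_i\xi_i$. This gives $\E\cos(tS)>1-1/n$ for small $\varepsilon$, whatever $h$ is. As $h\to\infty$, we have $\|a^0*\one_{[0,h)}\|_2\to\infty$ and so $B\to\infty$. Meanwhile $t$ stays fixed and $J\le C(\varepsilon)Q^2$. Thus $(a,\vartheta)\in O_n$ for large $h$.

By Baire's theorem there is a pair in $\bigcap_nO_n$ with $\vartheta$ irrational. Its innovations are non-lattice. We obtain sets $\Gamma_n$ and numbers $t_n\to0$ such that $t_nB_n\to\infty$, $J_n\le\omega(B_n)$ and ${\rm dist}(t_nS_n,2\pi\Z)\to0$ in probability. Theorem \ref{global} gives $S_n/B_n\Rightarrow N(0,1)$.

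Fix $\varepsilon>0$. For large $n$, Chebyshev's inequality shows that with probability at least $1/2$ the sum $S_n$ lies in
\[
\{x:|x|\le2B_n,\ {\rm dist}(t_nx,2\pi\Z)\le\varepsilon\}.
\]
This set is covered by at most $(2t_nB_n/\pi+3)(2\varepsilon/t_n+1)=(4\varepsilon/\pi+o(1))B_n$ unit intervals. Hence
\[
\liminf_{n\to\infty}B_n\sup_u\P(u\le S_n\le u+1)\ge\frac\pi{8\varepsilon}.
\]
Since $\varepsilon$ is arbitrary, the proof is complete.
\qed

\begin{thebibliography}{99}
\bibitem{vBE} von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36, 299--303.
\bibitem{BGT} Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). \emph{Regular Variation}. Cambridge University Press.
\bibitem{Bo} Borodin, P. A. (2018). Density of sums of shifts of a single vector in sequence spaces. \emph{Proc. Steklov Inst. Math.} 303, 31--35.
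\bibitem{BK} Borodin, P. A. and Konyagin, S. V. (2018). Convergence to zero of exponential sums with positive integer coefficients and approximation by sums of shifts of a single function on the line. \emph{Anal. Math.} 44, 163--183.
\bibitem{FPS} Fortune, T., Peligrad, M. and Sang, H. (2021). A local limit theorem for linear random fields. \emph{J. Time Series Anal.} 42, 696--710.
\bibitem{Hal} Hal\'asz, G. (1977). Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8, 197--211.
\bibitem{Ham} Hamza, M. M. (1975). \emph{D\'etermination des formes de Dirichlet sur $\R^n$}. Thesis, Orsay.
\bibitem{IL} Ibragimov, I. A. and Linnik, Yu. V. (1971). \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff.
\bibitem{KO} Kozma, G. and Olevskii, A. (2001). Menshov representation spectra. \emph{J. Anal. Math.} 84, 361--393.
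\bibitem{LR} Lahiri, S. N. and Robinson, P. M. (2016). Central limit theorems for long range dependent spatial linear processes. \emph{Bernoulli} 22, 345--375.
\bibitem{MW} Mallik, A. and Woodroofe, M. (2011). A central limit theorem for linear random fields. \emph{Statist. Probab. Lett.} 81, 1623--1626.
\bibitem{PSXY} Peligrad, M., Sang, H., Xiao, Y. and Yang, G. (2022). Limit theorems for linear random fields with innovations in the domain of attraction of a stable law. \emph{Stochastic Process. Appl.} 150, 596--621.
\bibitem{Ru} Rudin, W. (1959). Some theorems on Fourier coefficients. \emph{Proc. Amer. Math. Soc.} 10, 855--859.
\bibitem{Sh} Shukri, E. M. (1976). Local limit theorems for sums of weighted independent random variables. \emph{Theory Probab. Appl.} 21, 137--144.
\bibitem{SW} Szewczak, Z. and Weber, M. (2023). Classical and almost sure local limit theorems. \emph{Dissertationes Math.} 589.
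\bibitem{Xu} Xu, F. (2023). A limit theorem for some linear processes with innovations in the domain of attraction of a stable law. arXiv:2306.10893.
\end{thebibliography}

\end{document}
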